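# Optimal adaptive solution of elliptic boundary value problems with shearlet-wavelet frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a frame of shearlets and boundary wavelets for $H_0^1(\Omega)$, where $\Omega\subset\mathbb R^2$ is a curvilinear polygon. We prove that it yields an adaptive solver for second-order elliptic equations that converges at the best $N$-term rate of the frame coefficients in linear complexity. We also show that the solution is exactly as sparse as the data. If the right-hand side is the divergence of a piecewise smooth field, $O(N)$ operations give the $H^1$-error $O(N^{-1})$, whereas wavelets are limited to $N^{-1/2}$. For a piecewise smooth right-hand side the error is $O(N^{-3})$. A new frame is needed: we show that the stiffness matrices of the earlier hybrid shearlet-wavelet frames are not compressible.

## 1 Introduction

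Curvelets and shearlets approximate a function with a jump along a curve at almost twice the order attained by wavelets [3, 16]. Wavelets, in turn, lead to adaptive solvers for elliptic equations whose cost is proportional to the number of terms that the solution requires. This paper shows that both advantages can be obtained from one system on a bounded domain.

### 1.1 Motivation: Adaptive frame methods

Optimal adaptive wavelet solvers are due to Cohen, Dahmen and DeVore [5, 6]. Stevenson [21] and Dahlke, Fornasier and Raasch [9] carried them over to frames. A frame for $H_0^1(\Omega)$ needs three further properties for this theory to be useful.

1. The stiffness matrix must be compressible, and its large entries must be cheap to compute [12].
2. Some projector that removes the redundancy must preserve sparsity.
3. The solution must have a sparse expansion in the frame itself, and not merely in a dual frame.

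### 1.2 Anisotropic multiscale systems on bounded domains

Grohs and Obermeier [15] obtained optimal ridgelet solvers for advection equations without boundary conditions. Kutyniok and Lim [17] obtained sparse frames for $L^2(\Omega)$ by restricting shearlets to $\Omega$.

Grohs, Kutyniok, Ma, Petersen and Raslan [14] combined interior shearlets with wavelets in a boundary strip. Their stated goal was an algorithm of optimal complexity for elliptic equations with singularities along curves, and they left compressibility open. Petersen and Raslan [19] proved Sobolev approximation rates for the duals of these frames. They listed three remaining problems: the mapping properties of the discretized operator, rates for the primal frame, and a solver that is truly adaptive. The regularity of solutions with cartoon-like data was discussed there only under additional assumptions.

### 1.3 Our contribution

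We reach the goal of [14, 19] with a different frame. Domains, operators and rates are defined in Section 2, and the classes of data in Definition 4.1.

**Theorem 1.1.** *Let $\Omega\subset\mathbb R^2$ be a patchwise smooth Lipschitz domain and let $s_*\ge4$. There is a frame $(\varphi_\alpha)$ for $H_0^1(\Omega)$ with the following properties. Let $L$ be an invertible second-order elliptic operator with patchwise smooth coefficients, let $Lu=f$, and let $\varrho$ be a rate of order less than $s_*$.*

1. *The stiffness matrix of $L$ can be approximated in norm to $O(N^{-2s_*})$ with $O(N)$ operations per column, quadrature included.*
2. *The solution has an expansion $u=\sum c_\alpha\varphi_\alpha$ whose coefficients have best $N$-term error $O(\varrho(N))$ in $\ell^2$ if and only if the sequence $(f(\varphi_\alpha))$ has best $N$-term error $O(\varrho(N))$.*
3. *In that case, given the usual routine for approximating the right-hand side, an adaptive algorithm that does not know $\varrho$ attains the $H^1$-error $O(\varrho(N))$ in $O(N)$ operations.*
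4. *Let $f=g_0+\operatorname{div}g$. If $g_0$ and $g$ are cartoon-like, the conditions in (2) hold with $\varrho(N)\sim N^{-1}\log^{3/2}N$. If they are piecewise smooth, the conditions hold with $\varrho(N)\sim N^{-1}$, and with $\varrho(N)\sim N^{-3}$ when $g=0$. In the piecewise smooth cases we also construct the routine for the right-hand side.*

In [14, 19] the wavelets of size $\delta$ fill a strip of width $\delta^\tau$ with $\tau<1/2$. There they overlap shearlets of unbounded aspect ratio, which destroys compressibility (Proposition 4.5). We keep only a strip of width $O(\delta)$ and rescale the shearlets to each Whitney square. The elements then become isotropic exactly where they meet wavelets of their own size. Two nested wavelet filters join the systems and give an explicit local dual frame.

Whitney localization is familiar from Triebel's work [22], and the iteration in Section 5 follows [6, 21]. What is new is the frame, its mapping properties, and the regularity theorem. The latter is an anisotropic counterpart of the Besov regularity results in [7, 8]. It covers reentrant corners, material interfaces, and jump curves that end on the boundary.

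### 1.4 Outline

Section 2 constructs the frame. Section 3 proves parts (1) and (2) of Theorem 1.1. Section 4 derives the rates in part (4) and compares them with those of other systems. Section 5 contains the algorithm and the routine for the right-hand side.

## 2 Preliminaries

### 2.1 Basic notation

Let $\square=(0,1)^2$. A *patchwise smooth Lipschitz domain* is a bounded Lipschitz domain $\Omega$ whose closure is the union of the closures of finitely many disjoint patches $\kappa_i(\square)$. Each $\kappa_i$ is a smooth diffeomorphism near $\overline\square$. Two closed patches are disjoint or share exactly a vertex or an edge, and on a shared edge $\kappa_i^{-1}\circ\kappa_{i'}$ is an isometry. This is the setting of [10]. It includes all Lipschitz polygons and allows curved boundaries and interfaces.

Let $\Sigma$ be the union of the edges, $Z$ the set of vertices, and $d(x)=\operatorname{dist}(x,\Sigma)$. On a patch, polynomials, derivatives and integrals refer to the coordinates in $\square$. Functions in $H_0^1(\Omega)$ are extended by zero.

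The operator $L:H_0^1(\Omega)\to H^{-1}(\Omega)$ is given by
$$
(Lu)(v)=a(u,v)=\int_\Omega A\nabla u\cdot\nabla v+(b\cdot\nabla u)v+u(b'\cdot\nabla v)+cuv. \tag{2.1}
$$
The coefficients are real and smooth on each closed patch, and $A$ is uniformly positive definite. We assume that $L$ is invertible. We write $L=L_0+L_1$, where $L_0$ is the principal part.

Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\Omega$, $L$, the rate, and an integer $r\ge4$ that will be chosen large in terms of $s_*$. The symbol $C_*$ denotes exponents that are **independent of $r$**. We write $O(t^{-\infty})$ for a quantity that is $O(t^{-k})$ for every $k$.

Arithmetic operations, comparisons, rounding and access to an entry by its index have unit cost. So do point evaluations of the given smooth functions (coefficients, charts, windows) and their derivatives. As usual, bounds for the constants in a priori error estimates are taken to be known.

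### 2.2 Frames and approximation spaces

A family $(\varphi_\alpha)$ is a *frame* for a Hilbert space if its synthesis operator $S\mathbf c=\sum c_\alpha\varphi_\alpha$ maps $\ell^2$ boundedly onto that space.

Fix $s_*\ge4$ and put $p=(s_*+1/2)^{-1}$. A *rate* is a nonincreasing function $\varrho:[0,\infty)\to(0,1]$, equal to $1$ on $[0,1]$, such that for some $0<s_1\le s_2<s_*$,
$$
t^{-s_2}\lesssim \varrho(tN)/\varrho(N)\lesssim t^{-s_1}\qquad(t,N\ge1). \tag{2.2}
$$
Let $\sigma_N(\mathbf c)$ be the $\ell^2$-distance from $\mathbf c$ to the sequences with at most $N$ nonzero entries. Put
$$
|\mathbf c|_\varrho=\sup_{N\ge0}\frac{\sigma_N(\mathbf c)}{\varrho(N)},\qquad \mathcal A^\varrho=\{\mathbf c:|\mathbf c|_\varrho<\infty\},\qquad N_\varrho(\varepsilon)=\min\{N\ge1:\varrho(N)\le\varepsilon\}.
$$
Let $\mathbf c_k$ consist of the entries of $\mathbf c$ whose rank by modulus lies in $[2^k,2^{k+1})$. Then
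$$
\|\mathbf c_k\|_2\lesssim\varrho(2^k)|\mathbf c|_\varrho. \tag{2.3}
$$
Stechkin's inequality $\sigma_N(\mathbf c)\lesssim N^{-s_*}\|\mathbf c\|_p$ shows that $\ell^p\subset\mathcal A^\varrho$.

**Lemma 2.1.** *A matrix $\mathbf M$ that is bounded on $\ell^2$ and $\ell^p$ is bounded on every $\mathcal A^\varrho$.*

*Proof.* Let $|\mathbf c|_\varrho=1$ and $\mathbf c'=\sum_{2^k\le N}\mathbf c_k$. By (2.2), (2.3) and Hölder's inequality, $\|\mathbf c'\|_p\lesssim N^{s_*}\varrho(N)$ and $\|\mathbf c-\mathbf c'\|_2\lesssim\varrho(N)$. Apply Stechkin's inequality to $\mathbf M\mathbf c'$. ∎

Since $p<1$, a matrix is bounded on $\ell^p$ as soon as its columns are uniformly bounded in $\ell^p$. We call a bounded matrix $\mathbf M$ on $\ell^2$ *computable* if there are matrices $\mathbf M_N$ with $\|\mathbf M-\mathbf M_N\|\lesssim N^{-2s_*}$ such that the nonzero entries of any column of $\mathbf M_N$ can be produced in $O(N)$ operations.

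### 2.3 Wavelet systems

We need wavelets with local duals and with vanishing moments on both patches and edges. A frame with these properties is easy to construct.

Consider the B-splines of degree $r+1$ on $[0,1]$ with simple interior knots in $2^{-l}\mathbb Z$ and end knots of full multiplicity. They are of class $C^r$. Place their tensor products on the patches, and let $N_{l,z}$ be the sum of those whose Greville point is $z\notin\partial\Omega$. The $N_{l,z}$ form a basis of the space $V_l\subset H_0^1(\Omega)$ of continuous patchwise splines that vanish on $\partial\Omega$.

A functional has *area density* $f_0$ and *edge density* $f_1$ if it equals $v\mapsto\int f_0v+\sum_e\int_e f_1v$, where $e$ runs over the interior edges. Let $\mathcal T_l$ be the space of functionals whose densities are splines of level $l$ on each patch and edge, with no matching conditions. Put $V_l=\{0\}$ and $\mathcal T_l=\{0\}$ for $l<0$. Both sequences of spaces are nested.

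Fix $n$ with $2^n\ge2r+3$. A dyadic interval of level $l$ contains the supports of $r+2$ consecutive uniform B-splines of level $l+n$. Their moments up to degree $r+1$ form an invertible matrix, because convolution with a B-spline is bijective on the polynomials of that degree. B-splines are linearly independent on each cell, so the area B-splines in $\mathcal T_l$ have biorthogonal functions in $V_{l+n}$ that are supported in single cells and vanish on $\Sigma$. For an edge B-spline, make the same construction along the edge and then remove the area moments with the functions just found. Thus the B-spline basis of $\mathcal T_l$ has a locally supported biorthogonal system in $V_{l+n}$.

This gives two local projectors. The first, $Y_l$, is formed from the basis of $\mathcal T_{l-n}$ and its biorthogonal system. Its range lies in $V_l$, and its kernel is the annihilator of $\mathcal T_{l-n}$. The second, $J_l$, maps onto $V_l$ and is uniformly bounded on $L^2$. It obtains the coefficient of $N_{l,z}$ by integrating against the biorthogonal function of one constituent of $N_{l,z}$. Put
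$$
\Pi_l=J_l+Y_l(I-J_l),\qquad \Pi_{-1}=0.
$$
Then $\Pi_l$ is a projector onto $V_l$, and $\mathcal T_{l-n}$ annihilates $v-\Pi_lv$. Hence $Y_{l-1}(\Pi_l-\Pi_{l-1})=0$.

For $\lambda=(l,z)$, let $\tilde\omega_\lambda(v)$ be the coefficient of $N_{l,z}$ in $(\Pi_l-\Pi_{l-1})v$, and let $\omega_\lambda=(I-Y_{l-1})N_{l,z}$. We obtain
$$
(\Pi_l-\Pi_{l-1})v=\sum_z\tilde\omega_{l,z}(v)\,\omega_{l,z}. \tag{2.4}
$$

**Lemma 2.2.** *There is $C_0\ge2^{n+1}\operatorname{diam}\Omega$ such that the following hold with $B_\lambda=B(z,C_02^{-l})$.*

- **(W1)** *$\omega_\lambda$ and $\tilde\omega_\lambda$ are supported in $B_\lambda$. For $k\le r$, the patchwise $k$-th derivatives of $\omega_\lambda$ are $O(2^{lk})$. Those of the area and edge densities of $\tilde\omega_\lambda$ are $O(2^{l(k+2)})$ and $O(2^{l(k+1)})$.*
- **(W2)** *$\omega_\lambda\in V_l$ is annihilated by $\mathcal T_{l-n-1}$, and $\tilde\omega_\lambda\in\mathcal T_{l+n}$ annihilates $V_{l-1}$. For $l>n$, $\omega_\lambda$ has vanishing moments up to degree $r$ on every patch and edge. Moreover, $\tilde\omega_\lambda$ then annihilates every function that on $B_\lambda$ is continuous, patchwise polynomial of degree at most $r$, and zero on $\partial\Omega$.*
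- **(W3)** *$\|\sum c_\lambda\omega_\lambda\|_{H^1}\lesssim\|\mathbf c\|_2$. Every $v\in H_0^1(\Omega)$ equals $\sum\tilde\omega_\lambda(v)\omega_\lambda$, and $\sum|\tilde\omega_\lambda(v)|^2\lesssim\|v\|_{H^1}^2$.*

*Proof.* Properties (W1) and (W2) follow from the construction. For the last assertion of (W2), take $C_0$ so large that $B_\lambda$ contains the supports of all B-splines of level $l-1$ that meet $\operatorname{supp}\tilde\omega_\lambda$.

Let $v_l\in V_l$ and $v_k\in V_k$ with $l\le k$. Integration by parts on a patch and inverse inequalities give $|\int_\square\nabla v_l\cdot\nabla v_k|\lesssim2^{3l/2+k/2}\|v_l\|_2\|v_k\|_2$. Therefore
$$
\Big\|\sum_lv_l\Big\|_{H^1}^2\lesssim\sum_l4^l\|v_l\|_2^2, \tag{2.5}
$$
which proves the first bound in (W3).

For $v\in H_0^2(\Omega)$, the Schoenberg approximation $\sum_z v(z)N_{l,z}$ has $L^2$-error $O(4^{-l}\|v\|_{H^2})$ by the Bramble–Hilbert lemma. On a Lipschitz domain, $(L^2,H_0^2)_{1/2,2}=H_0^1$ [4]. It follows that $\sum4^l\|v-J_lv\|_2^2\lesssim\|v\|_{H^1}^2$ for $v\in H_0^1$. So $v_k=(J_k-J_{k-1})v$, with $J_{-1}=0$, satisfies $\sum4^k\|v_k\|_2^2\lesssim\|v\|_{H^1}^2$. Since $\|Y_lw\|_2\lesssim\|w\|_2+2^{-l/2}\|w\|_{L^2(\Sigma)}$, we get
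$$
2^l\|v-\Pi_lv\|_2=2^l\Big\|(I-Y_l)\sum_{k>l}v_k\Big\|_2\lesssim\sum_{k>l}2^{-(k-l)/2}\,2^k\|v_k\|_2.
$$
This is square summable in $l$. Stability of the B-splines, (2.4) and (2.5) finish the proof. ∎

### 2.4 Shearlet systems on $\mathbb R^2$

For $\nu=(j,k,\iota)$ with $j\ge0$, $|k|\le2^j$ and $\iota\in\{1,2\}$, define
$$
M_{(j,k,1)}x=(4^jx_1+2^jkx_2,\ 2^jx_2),\qquad M_{(j,k,2)}(x_1,x_2)=M_{(j,k,1)}(x_2,x_1).
$$
Add an index $\nu=0$ with $j=0$ and $M_0=I$. For $\mu=(\nu,m)$ with $m\in\mathbb Z^2$, put
$$
h_\mu=2^{-j},\qquad x_\mu=M_\nu^{-1}m,\qquad\langle\mu\rangle=h_\mu^{-1}(1+|x_\mu|).
$$
There are $O(R^4)$ indices with $\langle\mu\rangle\le R$. If $e_\nu$ is the unit vector along the first row of $M_\nu$, then
$$
|M_\nu x|\sim h_\mu^{-2}|e_\nu\cdot x|+h_\mu^{-1}|x|. \tag{2.6}
$$

Choose smooth, even, nonnegative windows $w$ and $w_0$ with compact support in $(-\frac12,\frac12)^2$. Let $w$ vanish for $|\eta_1|\le\frac1{32}$ and be positive for $\frac1{16}\le|\eta_1|\le\frac14$, $|\eta_2|\le\frac14$. Let $w_0$ be positive on $[-\frac14,\frac14]^2$. Put $w_\nu=w$ for $\nu\ne0$. A family
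$$
|\det M_\nu|^{1/2}\psi^\nu(M_\nu x-m)
$$
is *of shearlet type* if the functions $\widehat{\psi^\nu}$ are bounded in $C^\infty$ and supported in $\operatorname{supp}w_\nu$.

The choice $\widehat{\psi^\nu}=w_\nu$ gives a cone-adapted shearlet system $(\psi_\mu)$. The sum $H(\xi)=\sum_\nu w_\nu(M_\nu^{-T}\xi)^2$ has bounded overlap and satisfies $H\sim1$. Overlapping terms have $\|M_\nu M_{\nu'}^{-1}\|\lesssim1$. Hence the choice $w_\nu(\eta)/H(M_\nu^T\eta)$ gives a second family $(\tilde\psi_\mu)$ of shearlet type. Expanding in Fourier series, as in [1], yields
$$
v=\sum_\mu\langle v,\tilde\psi_\mu\rangle\psi_\mu,\qquad
\sum_\mu h_\mu^{-4}|\langle v,\tilde\psi_\mu\rangle|^2\lesssim\|v\|_{H^1}^2,\qquad
\Big\|\sum_\mu c_\mu h_\mu^2\psi_\mu\Big\|_{H^1}\lesssim\|\mathbf c\|_2. \tag{2.7}
$$

If $(\psi_\mu)$ is any family of shearlet type, so is $(h_\mu^2\partial_i\psi_\mu)$. Division of $\widehat{\psi^\nu}$ by $2\pi i\eta_1$ gives a family $(\psi_\mu')$ of shearlet type with
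$$
\psi_\mu=h_\mu^2\,\partial_\iota\psi_\mu'\qquad(\nu\neq0). \tag{2.8}
$$
For $v$ supported in $[-1,1]^2$, integration by parts therefore gives
$$
|\langle v,\psi_\mu\rangle|\lesssim\|v\|_{C^k}\,h_\mu^{2k}(1+|x_\mu|)^{-\infty}. \tag{2.9}
$$

The next lemma is a version of the almost orthogonality estimates in [2, 13, 20].

**Lemma 2.3.** *Let $(\psi_\mu)$ and $(\psi'_\mu)$ be any two families of shearlet type. Let $T$ be a pseudodifferential operator with symbol in a bounded subset of $S^a_{1,0}$, and let $Wv=v(t\cdot+\,b)$ with $t\sim1$ and $|b|\lesssim1$. Put*
$$
\Delta(\mu,\mu')=\|M_\nu M_{\nu'}^{-1}\|+\|M_{\nu'}M_\nu^{-1}\|+|M_\nu(tx_\mu+b-x_{\mu'})|.
$$
*Then $\langle T\psi_\mu,W\psi'_{\mu'}\rangle=h_\mu^{-2a}O(\Delta^{-\infty})$. Moreover, $(h_\mu/h_{\mu'})^{\pm1}\lesssim\Delta$, and each index has $O(R^{C_*})$ partners with $\Delta\le R$.*

*Proof.* Write $M,M',h,h'$ for the matrices and scales, and $\Delta_0$ for the sum of the two norms. By taking adjoints we may assume $h\ge h'$; this changes $\Delta$ by at most a factor $C\Delta_0$. Let $\vartheta$ be the angle between the lines spanned by $e_\nu$ and $e_{\nu'}$. By (2.6),
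$$
\Delta_0\sim(h/h')^2(1+\vartheta/h).
$$
This gives the last two assertions.

We have $\|M^{-1}\|\lesssim1$, and $\|M\|\sim h^{-2}\sim1+|\xi|$ on $\operatorname{supp}\hat\psi_\mu$. The symbol estimates thus show that $T\psi_\mu=|\det M|^{1/2}G(M\cdot-m)$, where the Schwartz seminorms of $G$ are $O(h^{-2a})$. On the Fourier support of $W\psi'_{\mu'}$,
$$
1+|M^{-T}\xi|\sim1+h^2|\xi|+h|e_\nu^\perp\cdot\xi|\gtrsim\Delta_0.
$$
By Plancherel's theorem the inner product is $h^{-2a}O(\Delta_0^{-\infty})$. Spatial decay and the Cauchy–Schwarz inequality also bound it by $h^{-2a}O((\Delta_0^2/\Delta)^k)$ for every $k$. Take the geometric mean of the two bounds. ∎

### 2.5 Graded shearlet-wavelet systems on bounded domains

Define a thin and a thick layer of wavelets by
$$
\Theta_1=\{(l,z):d(z)\le2C_02^{-l}\},\qquad\Theta_2=\{(l,z):d(z)\le4^{n+1}C_02^{-l}\}.
$$
The filters $F_iv=\sum_{\lambda\notin\Theta_i}\tilde\omega_\lambda(v)\omega_\lambda$ are bounded on $H_0^1(\Omega)$. If $\tilde\omega_\lambda(\omega_{\lambda'})\ne0$, then the two balls meet, and $l\le l'\le l+2n$ by (W2). If in addition $\lambda\in\Theta_1$, then $\lambda'\in\Theta_2$. Thus $(I-F_1)F_2=0$, that is,
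$$
F_1F_2=F_2. \tag{2.10}
$$

Decompose each patch into dyadic Whitney squares $Q$, with $\operatorname{diam}Q\le\operatorname{dist}(Q,\partial\square)\le4\operatorname{diam}Q$. Let $Q$ have centre $x_Q$ and side $\delta_Q=2^{-l_Q}$. Its *normalized coordinates* are $y=(x-x_Q)/\delta_Q$. Choose $\theta_Q\in C_c^\infty(\frac98Q)$, bounded in $C^\infty$ in these coordinates, with $\sum\theta_Q^2=1$ off $\Sigma$. For $\alpha=(Q,\mu)$, put
$$
\zeta_\alpha=h_\mu^2\,\theta_Q\,\psi_\mu(y),\qquad\tilde\zeta_\alpha(v)=h_\mu^{-2}\int\theta_Q\,\tilde\psi_\mu(y)\,v\,dy.
$$

**Definition 2.4.** The *graded shearlet-wavelet system* and its dual functionals are
$$
\begin{aligned}
\varphi_\alpha&=\omega_\alpha,&\tilde\varphi_\alpha&=\tilde\omega_\alpha&&\text{for }\alpha\in\Theta_2,\\
\varphi_\alpha&=F_1\zeta_\alpha,&\tilde\varphi_\alpha&=\tilde\zeta_\alpha\circ F_2&&\text{for }\alpha=(Q,\mu).
\end{aligned}
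$$
We write $S\mathbf c=\sum c_\alpha\varphi_\alpha$ and $Dv=(\tilde\varphi_\alpha(v))_\alpha$.

For $\alpha=(Q,\mu)$, put $l_\alpha=l_Q$ and $\langle\alpha\rangle=\langle\mu\rangle$. For a wavelet index $\alpha=(l,z)$, put $l_\alpha=l$, $\langle\alpha\rangle=1$, $\zeta_\alpha=0$ and $\tilde\zeta_\alpha=0$. Let $\delta_\alpha=2^{-l_\alpha}$.

A *block* is either one wavelet index or the set of all indices of one Whitney square. A block of size $\delta$ lies within $O(\delta)$ of $\Sigma$. Hence a ball of radius $t\gtrsim\delta$ meets $O(t/\delta)$ such blocks.

**Lemma 2.5.** *There is a constant $q$ such that the following hold. Each $2Q$ lies in a convex set $Q^\sharp$ of diameter $O(\delta_Q)$, in the same patch, on which $d\sim\delta_Q$.*

- **(F1)** *The identity $F_iv=v-K_{i,Q}v$ holds on $2Q$ for every $v$, and everywhere if $\operatorname{supp}v\subset2Q$. Here $K_{i,Q}$ is a sum of $O(1)$ operators of rank one. Their factors are splines supported in $Q^\sharp$ and bounded in $C^r$ in normalized coordinates. On $2Q$, both $F_i$ and its transpose annihilate polynomials of degree at most $r$.*
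- **(F2)** *For $\alpha=(Q,\mu)$, the function $\varphi_\alpha-\zeta_\alpha$ and the density of $\tilde\varphi_\alpha-\tilde\zeta_\alpha$ are supported in $Q^\sharp$ and have normalized $C^r$-norm $O(\langle\alpha\rangle^{-r})$. For every $\alpha$, $\varphi_\alpha$ is annihilated by $\mathcal T_{l_\alpha-q-n-1}$, and $\tilde\varphi_\alpha$ annihilates $V_{l_\alpha-q-1}$.*
- **(F3)** *Let $l_\alpha>n$ and $k\le r$. Suppose that, within $O(\delta_\alpha)$ of the block of $\alpha$, a functional $f$ has area density with $k$-th derivatives bounded by $1$ and edge density with $(k+1)$-st derivatives bounded by $1$. Then $|f(\varphi_\alpha)|\lesssim\delta_\alpha^{k+2}\langle\alpha\rangle^{-2k-2}$.*

*Proof.* If $\lambda=(l,z)\notin\Theta_1$, then $d\sim d(z)$ on $B_\lambda$. If this ball meets $2Q$, then $d(z)\sim\delta_Q$, and so $l\ge l_Q-q$ for a constant $q$. Enlarge $q$ so that every $\lambda$ with $l>l_Q+q$ whose ball meets $2Q$ lies outside $\Theta_2$. In both situations of (F1), $F_i$ then acts as
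$$
I-\Pi_{l_Q+q}+\sum_{\lambda\notin\Theta_i,\ |l-l_Q|\le q}\tilde\omega_\lambda(\cdot)\,\omega_\lambda.
$$
Keep only the terms of rank one in which a factor meets $2Q$. For large $q$ these stay at distance $\sim\delta_Q$ from $\Sigma$. This defines $K_{i,Q}$. All the cancellation statements follow from (W2), because only wavelets outside $\Theta_1$ with $l\ge l_Q-q$ contribute to $F_i$. The bounds in (F2) follow from (F1) and (2.9).

For (F3), subtract Taylor polynomials from the densities. For wavelets use (W2). For shearlets use (F1) and (2.9). ∎

**Theorem 2.6.** *The operators $S:\ell^2\to H_0^1(\Omega)$ and $D:H_0^1(\Omega)\to\ell^2$ are bounded, and $SD=I$. In particular, $(\varphi_\alpha)$ is a frame for $H_0^1(\Omega)$.*

*Proof.* The Dirichlet integral is invariant under dilations. So $S$ is bounded by (W3), (2.7), the bounded overlap of the $\theta_Q$, and the boundedness of $F_1$.

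Let $g=F_2v$. Only levels $l\ge l_Q-q$ contribute to $g$ on $2Q$, and $\|\omega_{l,z}\|_2\lesssim2^{-l}$. Hence
$$
\delta_Q^{-2}\|g\|_{L^2(2Q)}^2\lesssim\sum_{\lambda\notin\Theta_2,\ B_\lambda\cap2Q\ne\emptyset}|\tilde\omega_\lambda(v)|^2.
$$
Each $\lambda$ occurs for $O(1)$ squares, so $\|g/d\|_2\lesssim\|v\|_{H^1}$. By (2.7), $D$ is bounded. Finally, (2.7) and (2.10) give
$$
SDv=(I-F_2)v+F_1\sum_Q\theta_Q^2F_2v=v.\qquad∎
$$

## 3 Mapping properties

Put $\mathbf L=S^*LS$ and $\mathbf P=DS$. For $Lu=f$, put $\mathbf u=Du$ and $\mathbf f=S^*f=(f(\varphi_\alpha))$. Then
$$
\mathbf L\mathbf u=\mathbf f,\qquad\mathbf P\mathbf u=\mathbf u,\qquad\ker\mathbf L=\ker\mathbf P=\ker S.
$$

### 3.1 The discretized operator

We shall use the following quadrature fact.

**(Q)** Consider an integral over a box of bounded dimension with sides $O(R)$. Suppose the $k$-th derivatives of the integrand are $O(R^{c(k+1)})$ for $k\le r-1$, where $c$ is an absolute constant. A composite Gauss rule of order $r$ and mesh width $R^{-c-1}$ then has error $O(R^{C_*-r})$ and cost $O(R^{C_*})$.

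**Theorem 3.1.** *If $r$ is large enough in terms of $s_*$, then $\mathbf L$, $\mathbf L^T$ and $\mathbf P$ are computable and bounded on $\ell^p$. Moreover,*
$$
S^*L_1S=\operatorname{diag}\big(\delta_\alpha/\langle\alpha\rangle\big)\,\mathbf M, \tag{3.1}
$$
*where $\mathbf M$ is bounded on $\ell^t$ for $p\le t\le2$.*

*Proof.* The class (2.1) is closed under transposition, so it suffices to treat $\mathbf L$ and $\mathbf P$. Split each entry into its *main part*, $a(\zeta_{\alpha'},\zeta_\alpha)$ or $\tilde\zeta_\alpha(\zeta_{\alpha'})$, and a *remainder*.

*Size of the entries.* The main part vanishes unless the two indices belong to neighbouring Whitney squares. In that case it is $O(\Delta^{-\infty})$ by Lemma 2.3, applied in normalized coordinates with $a=2$ or $a=0$.

The remainder vanishes unless the two blocks lie within $O(\delta_\alpha+\delta_{\alpha'})$ of each other. We claim that it is
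$$
O(\Lambda^{-r}),\qquad\text{where }\Lambda=2^{|l_\alpha-l_{\alpha'}|}\langle\alpha\rangle\langle\alpha'\rangle. \tag{3.2}
$$
For bounded $|l_\alpha-l_{\alpha'}|$ this follows from (W1), (F2) and (2.9). In terms of $\mathbf L$ that contain one shearlet, first move all derivatives onto the spline and use (2.9) with $k=r-2$.

Now let the levels differ by more than a large constant, and let $\alpha$ be the coarser index. The corresponding entries of $\mathbf P$ vanish by (W2), (F2) and the location of the supports. If $\alpha$ is a shearlet index, the supports are disjoint, so the entries of $\mathbf L$ vanish too. If $\alpha$ is a wavelet index, integrate by parts on each patch. The functionals $a(\omega_\alpha,\cdot)$ and $a(\cdot,\omega_\alpha)$ then satisfy the hypothesis of (F3) with $k=r-2$, up to a factor $O(\delta_\alpha^{-r})$. Their edge densities are the jumps of the flux of $\omega_\alpha$. This proves (3.2).

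*Summability.* An index has $O(2^i)$ neighbouring blocks whose level differs from its own by $i$. It therefore has at most $\sum_i O(2^i(2^{-i}R)^4)=O(R^4)$ partners with $\Lambda\le R$. If $rp>4$, the rows and columns are uniformly bounded in $\ell^p$.

*Computability.* Keep the main parts with $\Delta\le R$ and the remainders with $\Lambda\le R$. By Schur's test the error is $O(R^{4-r})$. There are $O(R^{C_*})$ retained terms in each row and column, and they can be listed in $O(R^{C_*})$ operations.

In a retained main part, substitute $y'=M_\nu y-m$, truncate to $|y'|_\infty\le R$, and write both generators as Fourier integrals. The truncation error is $O(R^{-\infty})$. Since $\Delta\le R$, (Q) applies. In a retained remainder, the shearlets have $h\ge1/R$ and $|x_\mu|\le R$. By (F1), the remainder is a sum of $O(1)$ products of integrals to which (Q) applies in normalized coordinates. Altogether we get the norm error $O(R^{C_*-r})$ at cost $O(R^{C_*})$ per column. For large $r$ this is computability.

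*Lower-order terms.* After rescaling, the coefficients of $L_1$ gain a factor equal to the coarser of the two sizes. The remainders are therefore $O(\delta_\alpha\langle\alpha\rangle^{-1}\Lambda^{1-r})$. The main parts are $O(\delta_\alpha h_\mu^2\Delta^{-\infty})$ by Lemma 2.3, and $O(\delta_\alpha(1+|x_\mu|)^{-\infty})$ by the Cauchy–Schwarz inequality. Hence they are $O(\delta_\alpha\langle\alpha\rangle^{-1}\Delta^{-\infty})$. The same summation proves (3.1). ∎

### 3.2 Regularity of solutions of elliptic PDEs

**Theorem 3.2.** *Let $r$ be large enough in terms of $s_*$. For every rate $\varrho$ and every $u\in H_0^1(\Omega)$ with $Lu=f$,*
$$
\inf\{|\mathbf c|_\varrho:S\mathbf c=u\}\sim|\mathbf u|_\varrho\sim|\mathbf f|_\varrho.
$$

The proof rests on an estimate for localized smooth data. Let $x_0\in\overline\Omega$ and $d(x_0)\lesssim\delta\lesssim1$. A *source of size $\delta$ at $x_0$* is a functional $g$ supported in $B(x_0,\delta)$ with two properties:

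- for $k\le r$, its area and edge densities have $k$-th derivatives $O(\delta^{-k-2})$ and $O(\delta^{-k-1})$;
- $g(1)=0$ if $B(x_0,\delta)\subset\Omega$.

Each $\tilde\omega_\lambda$ with $\lambda\in\Theta_2$ is a source. The trace, Poincaré and Friedrichs inequalities give
$$
|g(v)|\lesssim\|\nabla v\|_{L^2(B(x_0,2\delta))}\qquad(v\in H_0^1(\Omega)). \tag{3.3}
$$

**Lemma 3.3.** *Every source satisfies $\|DL_0^{-1}g\|_p\lesssim1$.*

*Proof.* Let $w=L_0^{-1}g$, so that $\|\nabla w\|_2\lesssim1$. Put
$$
R(x)=\delta+|x-x_0|,\qquad\rho(x)=\min\{R(x),\operatorname{dist}(x,Z)\}.
$$

*Step 1: Decay of the energy.* We show that for some $\gamma\in(0,\frac12)$,
$$
\|\nabla w\|_{L^2(B(x,t))}\lesssim\big(t\delta/R(x)^2\big)^\gamma\qquad(x\in\overline\Omega,\ t\le R(x)/4). \tag{3.4}
$$
We use hole filling [23]. Let $\eta$ be a standard cutoff that equals $1$ on $B(x,t)$ and is supported in $B(x,2t)$. Let $U=B(x,4t)\setminus B(x,t)$. Let $c$ be the mean of $w$ on $U$ if $B(x,2t)\subset\Omega$, and $c=0$ otherwise. In the second case, the exterior cone condition shows that $w$ vanishes on a fixed fraction of $U$. In both cases, $\|w-c\|_{L^2(U)}\lesssim t\|\nabla w\|_{L^2(U)}$.

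First take $x=x_0$ and $t\ge\delta$, and test the equation with $w-\eta(w-c)$. The right-hand side is $c\,g(1)=0$. So the energy $E(t)$ of $w$ outside $B(x_0,t)$ satisfies $E(4t)\lesssim E(t)-E(4t)$. Iteration gives $E(t)\lesssim(\delta/t)^{2\gamma}$. This is (3.4) for $t=R(x)/4$.

Next take any $x$ and $t\le R(x)/16$, and test with $\eta(w-c)$. The right-hand side vanishes if $|x-x_0|\ge4\delta$. Otherwise it is $O(t/\delta)$, by the Friedrichs and trace inequalities on $B(x,2t)$. So the energy $e(t)$ inside $B(x,t)$ satisfies
$$
e(t)\le\vartheta\,e(4t)+C(t/\delta)\mathbf 1_{|x-x_0|<4\delta}
$$
with a fixed $\vartheta<1$. Iterating, and decreasing $\gamma$ if necessary, proves (3.4).

*Step 2: Derivatives.* For a small constant $c_1$, the ball $B(x,c_1\rho(x))$ contains no vertex and meets at most one edge. We rescale it to unit size and use the local estimates for the interior, Dirichlet and transmission problems [18, Theorems 4.16, 4.18, 4.20]. They bound the piecewise $H^{r+1}$-norm on a smaller ball by the $H^1$-norm, the $H^{r-1}$-norm of the area density, and the $H^{r-1/2}$-norm of the edge density. We subtract the mean of $w$ when the ball stays away from $\partial\Omega$. The rescaled densities are $O(\rho/\delta)$ and vanish unless $R\sim\delta$. By (3.4) and Sobolev embedding, on each patch
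$$
|\partial^\beta w(x)|\lesssim\rho(x)^{-|\beta|}\epsilon(x),\qquad\epsilon=(\rho/R)^\gamma(\delta/R)^\gamma,\qquad1\le|\beta|\le r-1. \tag{3.5}
$$

*Step 3: Whitney squares and small wavelets.* Consider a block with centre $x$ and size $\delta'$ that is either a Whitney square or a wavelet with $\delta'\le c_2\rho(x)$, where $c_2$ is small. We claim that its part of $Dw$ has $\ell^p$-norm
$$
O\big((\delta'/\rho(x))^{r-1}\epsilon(x)\big). \tag{3.6}
$$

For a square $Q$, we have $\rho\gtrsim d\sim\delta'$ on $Q^\sharp$. So $\rho$ and $R$ are constant on $Q^\sharp$ up to bounded factors. Subtract from $w$ its Taylor polynomial of degree $r-2$, and apply (3.5), (F1) and (2.9).

For a wavelet, subtract the Taylor polynomials of degree $r-2$ on the patches that its ball meets. If the ball meets an edge, take them at a common point of that edge. They then agree along an interior edge and vanish along a boundary edge. So (W2) applies and gives (3.6).

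For integers $i,k\ge0$, the set where $R\sim2^i\delta$ and $\rho\sim2^{-k}R$ is covered by $O(1)$ balls of radius $\rho$. It thus contains $O(\rho/\delta')$ blocks of size $\delta'$. The $p$-th powers of (3.6) sum to at most a constant times
$$
\sum_{i,k\ge0}2^{-(i+k)\gamma p}\sum_{\delta'\lesssim\rho}(\delta'/\rho)^{(r-1)p-1}\lesssim1.
$$

*Step 4: The other wavelets.* These lie within $O(\delta')$ of $Z\cup\{x_0\}$, so there are $O(1)$ of each size $\delta'$. If $\delta'\le\delta$, then (3.3) and (3.4) give $|\tilde\omega_\lambda(w)|\lesssim(\delta'/\delta)^\gamma$. If $\delta'>\delta$, write $\tilde\omega_\lambda(w)=g((L_0^*)^{-1}\tilde\omega_\lambda)$ and exchange the roles of the two sources. This gives the bound $(\delta/\delta')^\gamma$. The $p$-th powers are summable. ∎

*Proof of Theorem 3.2.* If $S\mathbf c=u$, then $\mathbf u=\mathbf P\mathbf c$. Also $S\mathbf u=u$ and $\mathbf f=\mathbf L\mathbf u$. By Theorem 3.1 and Lemma 2.1, it only remains to prove $|\mathbf u|_\varrho\lesssim|\mathbf f|_\varrho$.

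We first show that $\mathbf G=DL_0^{-1}D^*$ is bounded on $\ell^p$. Its columns are $DL_0^{-1}\tilde\varphi_\alpha$, and Lemma 3.3 covers the wavelet indices.

Let $\alpha=(Q,\mu)$ and work in normalized coordinates. Extend the coefficients of $L_0$ from $2Q$ to $\mathbb R^2$, with uniform ellipticity and uniform $C^\infty$ bounds. Let $T$ be a parametrix of order $-2$ for the resulting operator. Choose $\chi\in C_c^\infty(2Q)$ equal to $1$ on $\frac32Q$, and put
$$
w_\alpha=\chi\,T(h_\mu^{-2}\theta_Q\tilde\psi_\mu).
$$
The functions $h_\mu^{-2}\tilde\psi_\mu$ are bounded in $H^{-1}(\mathbb R^2)$. The operators $L_0T-I$ and $[L_0,\chi]T\theta_Q$ are uniformly smoothing. So $L_0w_\alpha-\tilde\zeta_\alpha$ is supported in $2Q$ and bounded in $C^\infty$. Both $L_0w_\alpha$ and $\tilde\varphi_\alpha$ annihilate constants. By (F2), $\tilde\varphi_\alpha-L_0w_\alpha$ is a source of size $\sim\delta_Q$.

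By Lemma 3.3 it now suffices to bound $\|Dw_\alpha\|_p$. Only $O(1)$ Whitney squares contribute. Their coefficients are $O(\Delta^{-\infty}+\langle\alpha'\rangle^{-r})$ by Lemma 2.3 and (F2). The contributing wavelets have sizes $\delta'\gtrsim\delta_Q$, and there are $O(1)$ of each size. Their coefficients are $O((\delta_Q/\delta')^2)$ by (W1). Thus $\|Dw_\alpha\|_p\lesssim1$, and $\mathbf G$ is bounded on $\ell^p$. It is also bounded on $\ell^2$, and hence on all spaces in between.

Since $D^*S^*=I$, we have $\mathbf u=\mathbf G\mathbf f+\mathbf B\mathbf u$ with $\mathbf B=-\mathbf GS^*L_1S$. The diagonal in (3.1) belongs to $\ell^5$. By Hölder's inequality, each application of $\mathbf B$ raises the reciprocal summability exponent by $1/5$ until it reaches $1/p$. So $\mathbf B^k$ maps $\ell^2$ to $\ell^p$ for some $k$. Now
$$
\mathbf u=\sum_{i<k}\mathbf B^i\mathbf G\mathbf f+\mathbf B^k\mathbf u,
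$$
and Lemma 2.1 gives $|\mathbf u|_\varrho\lesssim|\mathbf f|_\varrho+\|\mathbf u\|_2\lesssim|\mathbf f|_\varrho$. ∎

## 4 Approximation rates

By Theorem 3.2, rates for the solution in the primal frame follow from estimates of the data alone.

### 4.1 Approximation rates for cartoon-like data

**Definition 4.1.** A function on $\Omega$ is *cartoon-like* if on each patch it is a finite sum of functions $f_1+f_2\chi_\Gamma$ of the following kind. We have $f_1,f_2\in C_c^2(\mathbb R^2)$ and $\Gamma\in C^2(\mathbb R)$. The function $\chi_\Gamma$ is the indicator of $\{x_1>\Gamma(x_2)\}$ or of $\{x_2>\Gamma(x_1)\}$. At no point of $\operatorname{supp}f_2$ is the graph tangent to a side of $\square$. The function is *piecewise smooth* if $f_1$, $f_2$ and $\Gamma$ are of class $C^\infty$.

By a partition of unity, this includes the cartoon-like functions of [14, 19] whose jump curve crosses $\Sigma$ transversally. Jumps along $\Sigma$ are also allowed, and different curves may cross or touch one another.

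Let $\varrho_0$ be a rate with $\varrho_0(N)\sim N^{-1}\log^{3/2}N$ for $N\ge2$. Part (a) of the next lemma is the estimate of [3, 16]. We give a proof that also yields the constructive statement (b).

**Lemma 4.2.** *Let $(\psi_\mu)$ be of shearlet type. Let $F=f_1+f_2\chi_\Gamma$, with $f_1$ and $f_2$ supported in $[-1,1]^2$. The following estimates are uniform under bounds on $f_1$, $f_2$, $\Gamma'$ and their relevant derivatives.*

*(a) In the $C^2$ case, $(\langle F,\psi_\mu\rangle)\in\mathcal A^{\varrho_0}$. Also, $(h_\mu^4\langle G,\psi_\mu\rangle)\in\mathcal A^{\varrho_0}$ for every bounded $G$ supported in $[-1,1]^2$.*

*(b) In the $C^\infty$ case,*
$$
\langle F,\psi_\mu\rangle=\sum_I\mathbf K_{\mu,I}\,h_I^{3/2}+O(\langle\mu\rangle^{-r}).
$$
*Here $I$ runs through $O(1/h)$ arcs of each dyadic size $h_I=h\le1$. The matrix $\mathbf K$ is computable and bounded on $\ell^p$.*

*Proof.* The indices with $\nu=0$ are covered by (2.9), so we omit them.

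(a) We first show that the coefficients of each scale $h$ are uniformly bounded in weak $\ell^{2/3}$. For $h^4\langle G,\psi_\mu\rangle$, there are $O(h^{-4})$ indices with $|x_\mu|\le4$. Bessel's and Hölder's inequalities bound their $\ell^{2/3}$-norm. The other coefficients are $O(\langle\mu\rangle^{-\infty})$.

For $F$, apply (2.8) twice and integrate by parts on both sides of the graph. This leaves an area term of the type just treated and two curve integrals, with factors $h^2$ and $h^4$. Parametrize the graph by its independent variable as $\gamma(t)$. Split the integrals by a smooth partition of unity $\beta((t-t_I)/h)$ with $t_I\in h\mathbb Z$. On an arc $I$, the first curve integral becomes
$$
h^{3/2}\int\beta(\tau)a(\tau)\,\psi(y(\tau))\,d\tau,\qquad y(\tau)=M_\nu\gamma(t_I+h\tau)-m. \tag{4.1}
$$
Here $\psi$ is a generator of shearlet type, $a=O(1)$ and $a'=O(h)$. Moreover, $y_1''$, $y_2'$ and $y_2''$ are $O(1)$.

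Put $K=1+|y_1'(0)|$. This number does not depend on $m$, and $K\lesssim1/h$. For a given arc, $O(K_0)$ directions have $K\le K_0$, because $e_\nu$ must then lie within an angle $O(K_0h)$ of the normal line.

Let $\Psi$ be the Schwartz function with $\partial_1\Psi=\psi$. For large $K$ and compactly supported $b$,
$$
\int b\,\psi(y)\,d\tau=-\int\Big(\frac b{y_1'}\Big)'\Psi(y)\,d\tau-\int\frac{b\,y_2'}{y_1'}\,(\partial_2\Psi)(y)\,d\tau. \tag{4.2}
$$
Take $b=\beta a$. The amplitudes that contain $a'$ or $y_1''$ are $O(K^{-2})$. The other two amplitudes have $C^1$-norm $O(K^{-1})$, and we apply (4.2) to them again. It follows that (4.1) is at most a constant times
$$
h^{3/2}K^{-2}\int_{\operatorname{supp}\beta}(1+|y(\tau)|)^{-5}\,d\tau\lesssim\sum_{1\le i\le K}h^{3/2}K^{-3}(1+|y^{(i)}-m|)^{-5},
$$
with points $y^{(i)}$ that do not depend on $m$. For bounded $K$ this estimate is immediate. The second curve integral obeys it too, since $h^2\lesssim K^{-2}$.

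There are $O(h^{-1}K_0^2)$ triples $(I,\nu,i)$ with $K\le K_0$. Hence at most $O(t^{-2/3})$ of the weights $h^{3/2}K^{-3}$ exceed $t$. The matrix that spreads each weight by the factor $(1+|y^{(i)}-m|)^{-5}$ is bounded on $\ell^{1/2}$ and $\ell^1$. By interpolation it is bounded on weak $\ell^{2/3}$. This proves the claim.

Each scale therefore has best $k$-term error $O(1/k)$. Its entries are $O(h^{3/2})$, so its $\ell^2$-norm is $O(h)$. Keep about $N/\log N$ terms on each scale $h\ge1/N$. The total error is $O(\varrho_0(N))$.

(b) Apply (2.8) $r$ times. The area term is $O(\langle\mu\rangle^{-r})$. Let $h^{3/2}\mathbf K_{\mu,I}$ be the sum of the $r$ curve integrals over $I$, and let $\mathbf K_{\mu,I}=0$ if $h_I\ne h_\mu$. Now (4.2) can be iterated indefinitely. Since $|y(\tau)-y(0)|\lesssim K$, we get
$$
\mathbf K_{\mu,I}=O\big((K+|y(0)|)^{-\infty}\big).
$$
Each row and column has $O(R^3)$ entries with $K+|y(0)|\le R$. These can be listed explicitly and computed by (Q). ∎

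**Theorem 4.3.** *Let $Lu=f=g_0+\operatorname{div}g$.*

*(a) If $g_0$ and the components of $g$ are cartoon-like, then $\mathbf u\in\mathcal A^{\varrho_0}$. The same holds for every $u\in H_0^1(\Omega)$ with cartoon-like first derivatives.*

*(b) If they are piecewise smooth, then $\sigma_N(\mathbf u)\lesssim N^{-1}$. If moreover $g=0$, then $\sigma_N(\mathbf u)\lesssim N^{-3}$.*

*The $N$ largest terms of $u=\sum\mathbf u_\alpha\varphi_\alpha$ approximate $u$ in $H^1(\Omega)$ at these rates.*

*Proof.* By Theorem 3.2 it suffices to estimate $\mathbf f$. The second statement of (a) is the case $L=-\Delta$, $g=-\nabla u$. The last statement holds because $S$ is bounded.

Call a block of size $\delta$ *singular* if it lies within $C\delta$ of the part of one of the graphs in $\overline\square\cap\operatorname{supp}f_2$, where $C$ is large. Call it *regular* otherwise. By transversality, there are $O(1)$ singular blocks of each size. There are $O(1/\delta)$ regular ones.

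On a singular block, $f(\varphi_\alpha-\zeta_\alpha)=O(\delta\langle\alpha\rangle^{-r})$, because $g_0$ and $g$ are bounded. In normalized coordinates,
$$
f(\zeta_\alpha)=\delta^2h_\mu^2\langle\theta_Qg_0,\psi_\mu\rangle-\delta\langle\theta_Qg,h_\mu^2\nabla\psi_\mu\rangle-\delta h_\mu^2\langle g\cdot\nabla\theta_Q,\psi_\mu\rangle. \tag{4.3}
$$
Lemma 4.2 applies to each term, uniformly in $Q$.

(a) By (4.3), a singular block has $\mathcal A^{\varrho_0}$-norm $O(\delta)$. Near a regular block, $f$ has a $C^1$ area density and a $C^2$ edge density. A regular wavelet coefficient is thus $O(\delta^3)$ by (F3). On a regular square, the transpose of $F_1$ turns the area density into a function of normalized $C^1$-norm $O(\delta)$, by (F1). One application of (2.8) puts the coefficients of each cone into the form $\delta^3h_\mu^4\langle G,\psi_\mu'\rangle$ with $G$ bounded. By Lemma 4.2(a), the block has norm $O(\delta^3)$.

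The norms $t_i$ of the blocks therefore satisfy $\sum t_i^{1/2}<\infty$. Normalize this sum to $1$ and keep $\lfloor Nt_i^{1/2}\rfloor$ terms in block $i$. Since $\varrho_0(\lfloor Nt\rfloor)\lesssim t^{-3/2}\varrho_0(N)$ for $0<t\le1$, the squared error is at most a constant times $\sum t_i^{1/2}\varrho_0(N)^2$.

(b) By Lemma 4.2(b), (4.3) and (F3),
$$
\mathbf f=\mathbf K\mathbf a+\mathbf f'. \tag{4.4}
$$
Here $\mathbf K$ is computable and bounded on $\ell^p$. The vector $\mathbf a$ has one entry $\delta_Qh_I^{3/2}$ for each singular square $Q$ and each of its arcs $I$. If $g=0$, we may take $\delta_Qh_I^{7/2}$ instead. The entries of $\mathbf f'$ are $O(\delta\langle\alpha\rangle^{-r})$ on singular blocks and $O(\delta^r\langle\alpha\rangle^{-r})$ on regular ones, so $\mathbf f'\in\ell^p$.

The number of entries of $\mathbf a$ that exceed $t$ is $O(t^{-2/3})$, and $O(t^{-2/7})$ if $g=0$. So $\sigma_N(\mathbf a)\lesssim N^{-1}$, respectively $N^{-3}$. Apply Lemma 2.1. ∎

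### 4.2 Comparison to wavelets and to earlier hybrid frames

If $\nabla u$ jumps along a curve, wavelets cannot exceed the order $N^{-1/2}$ in $H^1$ [19, Section 3.3]. Theorem 4.3 doubles this order. For cartoon-like data the exponent $1$ cannot be improved by any encoding.

**Proposition 4.4.** *For every large $N$ there are at least $2^{cN}$ cartoon-like fields $g$, with uniform bounds, such that the solutions of $Lu=\operatorname{div}g$ have mutual $H^1$-distances at least $c/N$.*

*Proof.* We use a hypercube as in [11], inside one patch. Fix a nonzero $b\in C_c^\infty(0,1)$ with $0\le b\le1$. For $e_k\in\{0,1\}$, $N/3\le k\le2N/3$, put
$$
\Gamma_e(x_2)=\tfrac12+N^{-2}\sum_ke_k\,b(Nx_2-k),\qquad f_e(v)=\int f_2\,\chi_{\Gamma_e}\,\partial_1v,
$$
where $f_2\in C_c^\infty(\square)$ equals $1$ on $[\frac14,\frac34]^2$. Choose $\phi\in C_c^\infty(\mathbb R)$ with $\phi'=1$ on $[0,1]$. If $e$ and $e'$ differ in $m$ places, test with
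$$
v=(\Gamma_e-\Gamma_{e'})(x_2)\,\phi\big(N^2(x_1-\tfrac12)\big).
$$
Then $|(f_e-f_{e'})(v)|\sim mN^{-3}$ and $\|v\|_{H^1}^2\sim mN^{-3}$. The solutions thus have distance $\gtrsim(m/N^3)^{1/2}$. The Gilbert–Varshamov bound gives $2^{cN}$ words with pairwise $m\gtrsim N$. ∎

We now turn to the frames of [14, 19], in the notation of those papers. They contain the compactly supported shearlets $2^{-j}\psi_{j,k,m,\iota}$, of size $2^{-j}\times2^{-j/2}$, that are supported in $\Omega$. These are taken from a frame for $H^1(\mathbb R^2)$. They also contain the wavelets of size $2^{-j}$ that fill a boundary strip of width $\sim2^{-\tau j}$. Their frame theorem requires $\tau<1/2$.

**Proposition 4.5.** *Suppose that the shearlet generators of such a system are of class $C^1$. Suppose also that its normalized wavelets $w$ of level $j$ satisfy $\|\nabla w\|_2\sim1$ and $\|\Delta w\|_2\lesssim2^j$. Then the stiffness matrix of the Laplacian has distance at least a fixed $c>0$ from every matrix with a bounded number of nonzero entries per column.*

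*Proof.* Choose a wavelet $w$ of large level $j$ in the system, at distance $\sim2^{-\tau j}$ from $\partial\Omega$. Consider the numbers $\int\nabla w\cdot\nabla(2^{-i}\psi_{i,k,m,\iota})$ for all shearlets on $\mathbb R^2$. By the frame property, their squares sum to $\gtrsim1$. Using $\|\nabla w\|_1\lesssim2^{-j}$, or integrating by parts, we see that each is at most a constant times
$$
\min\{2^{3i/4-j},\,2^{j-i}\}\le2^{-j/7}.
$$
A shearlet that meets $\operatorname{supp}w$ but is not supported in $\Omega$ has $i\le2\tau j+O(1)$. On each such scale, $O(2^{i/2})$ shearlets meet $\operatorname{supp}w$. They contribute $O(2^{(4\tau-2)j})$ to the sum of squares, and this tends to zero.

So the column of $w$ has a fixed amount of $\ell^2$-mass in entries of size $O(2^{-j/7})$. As $j\to\infty$, a bounded number of entries carries a vanishing part of this mass. ∎

## 5 Adaptive solution of PDEs

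### 5.1 The algorithm

The following routine goes back to [5].

**Lemma 5.1 (APPLY).** *Let $\mathbf M$ be computable and let $\mathbf c\ne0$ be finitely supported. Without knowledge of $\varrho$, one can approximate $\mathbf M\mathbf c$ to accuracy $\eta$ in $O(\#\operatorname{supp}\mathbf c+N_\varrho(\eta/|\mathbf c|_\varrho))$ operations.*

*Proof.* Find the pieces $\mathbf c_k$ of (2.3) in linear time by repeated median selection. The vector $\sum_{k\le J}\mathbf M_{\lceil2^{(J-k)/2}\rceil}\mathbf c_k$ costs $O(2^J)$ operations. Its error is at most
$$
C\sum_{k\le J}2^{-(J-k)s_*}\|\mathbf c_k\|_2+C\sum_{k>J}\|\mathbf c_k\|_2\lesssim\varrho(2^J)|\mathbf c|_\varrho.
$$
The left-hand side can be updated recursively in $J$. Take the least $J$ for which it is at most $\eta$. ∎

The matrix $\mathbf L$ is bounded below on $(\ker S)^\perp$, and $\mathbf P$ vanishes on $\ker S$. We can therefore fix a step size $\omega>0$ and an integer $k_0$ such that
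$$
\|\mathbf P(I-\omega\mathbf L^T\mathbf L)^{k_0}\|\le1/16. \tag{5.1}
$$
Let $\mathbf{RHS}[\eta]$ return a finitely supported vector within $\eta$ of $\mathbf f$, and let $\eta_0\ge\|\mathbf u\|_2$.

**SOLVE**$[\varepsilon]$. Start with $\mathbf v=0$ and $\eta=\eta_0$. While $\eta>\varepsilon$, do the following.

1. Starting from $\mathbf z=\mathbf v$, perform $k_0$ steps $\mathbf z\leftarrow\mathbf z+\omega\mathbf L^T(\mathbf f-\mathbf L\mathbf z)$, and then set $\mathbf z\leftarrow\mathbf P\mathbf z$. Use APPLY and RHS with tolerance $c\eta$, where the constant $c$ is so small that the accumulated error is at most $\eta/16$.
2. Let $\mathbf v$ be the shortest sum $\sum_{k<J}\mathbf z_k$ of the pieces of $\mathbf z$ with $\|\mathbf z-\mathbf v\|_2\le\eta/4$. Replace $\eta$ by $\eta/2$.

Return $\mathbf v$.

**Theorem 5.2.** *The output satisfies $\|u-S\mathbf v\|_{H^1}\le\|S\|\varepsilon$. Suppose that $u=S\mathbf c$ for some $\mathbf c$ with $|\mathbf c|_\varrho\le M$, that $\eta_0\le M$, and that $\mathbf{RHS}[\eta]$ takes $O(N_\varrho(\eta/M))$ operations. Then $\mathbf{SOLVE}[\varepsilon]$ takes $O(N_\varrho(\varepsilon/M))$ operations.*

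*Proof.* The exact version of step 1 fixes $\mathbf u$. If $\|\mathbf v-\mathbf u\|_2\le\eta$, then (5.1) gives $\|\mathbf z-\mathbf u\|_2\le\eta/8$. The new $\mathbf v$ is then within $3\eta/8$ of $\mathbf u$. The error bound follows by induction.

By Theorem 3.2, $|\mathbf u|_\varrho+|\mathbf f|_\varrho\lesssim M$. Since $\sigma_N(\mathbf z)\le\sigma_N(\mathbf u)+\eta/8$, the new $\mathbf v$ has $O(N_\varrho(\eta/M))$ entries. The constant here does not depend on earlier passes.

Every vector in step 1 lies within $O(\eta)$ of $\mathbf u$, $\mathbf f$ or $0$. If such a vector $\mathbf y$ has $O(N_\varrho(\eta/M))$ entries, then $|\mathbf y|_\varrho\lesssim M$. Indeed, $\sigma_N(\mathbf y)\lesssim M\varrho(N)+\eta$, and $\eta\lesssim M\varrho(N)$ whenever $\sigma_N(\mathbf y)\ne0$. Apply Lemma 5.1 successively to the $2k_0+1$ products. It shows that one pass costs $O(N_\varrho(\eta/M))$ operations. By (2.2), these costs are dominated by a geometric series with sum $O(N_\varrho(\varepsilon/M))$. ∎

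### 5.2 The right-hand side

The hypothesis on RHS is the standard one of [5, 6, 21]. For piecewise smooth data we can verify it. This covers the example computed in [19], where $g$ is built from the indicator of a disc.

**Corollary 5.3.** *Let $f=g_0+\operatorname{div}g$ with $g_0$ and $g$ piecewise smooth. Suppose that the functions $f_1$, $f_2$ and $\Gamma$ of Definition 4.1 and their derivatives can be evaluated, and that the crossings of the jump curves with $\Sigma$ are known. Then $O(N)$ operations produce a vector $\mathbf v$ with*
$$
\|u-S\mathbf v\|_{H^1}\lesssim N^{-1},\qquad\text{and}\qquad\|u-S\mathbf v\|_{H^1}\lesssim N^{-3}\quad\text{if }g=0.
$$

*Proof.* We build RHS from (4.4). The vector $\mathbf a$ is explicit. We list its entries above a threshold and apply Lemma 5.1 to $\mathbf K$. This approximates $\mathbf K\mathbf a$ at the stated rate and at linear cost.

In $\mathbf f'$, keep the regular entries with $\langle\alpha\rangle\le R$ and $\delta_\alpha\ge1/R$. Keep the singular entries with $\langle\alpha\rangle\le R$ and $\delta_\alpha\ge R^{-r}$. These are $O(R^{C_*})$ entries, and the omitted ones have norm $O(R^{C_*-r})$.

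Each retained entry is built from $O(1)$ integrals over a box, or over the part of a box on one side of a graph. Split the latter at the known crossings and straighten the graph. Then (Q) applies in normalized coordinates. So $\mathbf f'$ is obtained to accuracy $O(R^{C_*-r})$ at cost $O(R^{C_*})$, which for large $r$ is better than the stated rates. Apply Theorem 5.2. ∎

Theorem 1.1 follows from Theorems 2.6, 3.1, 3.2, 4.3 and 5.2 and Corollary 5.3.

### 5.3 Outlook

The following questions remain open.

- *Interfaces inside patches.* The frame does not depend on the jump curves of the data, but jumps of the coefficients must lie on $\Sigma$. The rates of Theorem 4.3 also require the jump curves of the data to cross $\Sigma$ transversally or to lie in it.
- *Data of class $C^2$.* For such data Theorem 4.3 gives the approximation rate unconditionally. The operation count still assumes the routine RHS.
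- *Three dimensions.* The edges of a polyhedron create anisotropic singularities of their own, which our boundary layer does not resolve.
- *Implementation.* Our estimates are asymptotic. We have not tried to keep $r$ or the constants small, and we report no numerical experiments.
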